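\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\DEF}{\triangleq}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\opT}{\mathsf{T}}
\newcommand{\Pe}{P_{\mathbf{e}}}
\newcommand{\Pen}{P_{\mathbf{e}}^{(n)}}
\newcommand{\Ireg}{I_{\alpha}^{\mathrm{reg}}}

\begin{document}
\title{Failure of the Sphere Packing Bound for\\ the Entanglement-Assisted Codes}
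\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere packing bound defined through the regularized Petz--R\'enyi
information is shown to be false for entanglement-assisted codes.
For every qubit amplitude damping channel and every rate $R$ in an interval
ending at the capacity, the optimal error probability is proved to be within
constant factors of $n^{-0.5(1-E'(R))}e^{-nE(R)}$, where $E(R)$ is strictly
larger than that sphere packing exponent. The function $E$ is determined by a
fixed point equation on the set of compositions, and it is the reliability
function at high rates for a wider family of channels. The codes are analyzed
with the Berry--Esseen theorem and a sequence of Augustin means whose orders
vary along the sequence.
\end{abstract}

\section{Introduction}
On a discrete memoryless channel, the error probability of the best codes at a
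rate $R$ below the capacity vanishes exponentially with the block length $n$.
By the works of Gallager \cite{gallager65} and of Shannon, Gallager, and
Berlekamp \cite{sgb67}, the exponent, which is called the reliability function,
is equal at all rates above a critical rate to the sphere packing exponent
\begin{align}
\label{eq:classical}
E_{sp}(R)=\sup\nolimits_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}(C_{\alpha}-R),
\end{align}
where $C_{\alpha}$ is the order $\alpha$ R\'enyi capacity. Elias \cite{elias55}
found the prefactor $n^{-0.5(1-E_{sp}'(R))}$ on the binary symmetric channel.
Sphere packing bounds with such prefactors were derived for constant composition
codes by Altu\u{g} and Wagner \cite{altugW14} and by Nakibo\u{g}lu
\cite{nakiboglu20}. Cheng and Nakibo\u{g}lu \cite{chengN20} obtained their
counterpart for rates above the capacity.

Formula \eqref{eq:classical} survives the passage to classical-quantum channels
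if $C_{\alpha}$ is defined with the Petz--R\'enyi divergence. The converse is due
to Dalai \cite{dalai13}, see also \cite{chengHT19}, and the achievability above
the critical rate is due to Renes \cite{renes25} and to Li and Yang \cite{liY25}.

Among the coding problems on a general quantum channel $\cN$, the one closest to
the classical problem is communication with unlimited shared entanglement. Its
capacity is a mutual information \cite{bsst02}, and its strong converse exponent
is given by the sandwiched R\'enyi information \cite{guptaW15,liYao24}. Below the
capacity, the best general result that we know is the bound of Cheng and Liu
\cite{chengL25},
\begin{align}
\label{eq:CL}
\liminf_{n\to\infty}-\tfrac1n\ln\Pen(R)
\geq\sup\nolimits_{\alpha\in[1/2,1)}\tfrac{1-\alpha}{\alpha}\big(\Ireg(\cN)-R\big).
\end{align}
Here $\Pen(R)$ is the optimal error probability and $\Ireg$ is the regularization
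of the Petz--R\'enyi information of the channel, which can be strictly
superadditive \cite{chengB26}. The converse is listed as an open problem in
\cite{chengL25}. The statement that would match \eqref{eq:CL} at high rates, and
that holds on classical and classical-quantum channels, is
\begin{align}
\label{eq:SPB}
\limsup_{n\to\infty}-\tfrac1n\ln\Pen(R)
\leq\sup\nolimits_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}\big(\Ireg(\cN)-R\big).
\end{align}

We show that \eqref{eq:SPB} is false, and that it fails on every qubit amplitude
damping channel at all rates close enough to the capacity.
Theorem \ref{thm:exponent} identifies the reliability function $E(R)$ at high
rates for a family of channels containing these. For the amplitude damping
channels, Theorems \ref{thm:refined} and \ref{thm:failure} establish
\begin{align}
\label{eq:main}
\Pen(R)\asymp n^{-0.5(1-E'(R))}e^{-nE(R)}
\qquad\text{and}\qquad
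E(R)>\sup\nolimits_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}\big(\Ireg(\cN)-R\big).
\end{align}
Thus the prefactor keeps its classical form, while the exponent does not.

The upper bound in Theorem \ref{thm:refined} uses the method of \cite{chengN20,nakiboglu20}. In that method
the composition and the rate select an order, the channel is tilted towards the
Augustin mean of that order, and the log-likelihood ratio is cut into slices whose
tilted probabilities are $O(n^{-1/2})$ by the Berry--Esseen theorem. On a classical
channel one composition, and hence one order, determines the exponent. With shared
entanglement, different compositions are superposed and they interact. A
composition of exponentially small weight improves the likelihood ratio of another
one, if the noise that causes errors for the latter is typical for the former. The
helping composition is helped by a third one, and so on. For that upper bound, we apply the method to
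every member of this sequence. The orders selected by the members are not all
equal, whereas $\Ireg$ imposes one order on all of them. This is the reason for
the strict inequality in \eqref{eq:main}.

The rest of the paper is arranged as follows. The channels and the codes are
introduced in \S\ref{sec:model}. In \S\ref{sec:HT}, we bound the error probability
and the R\'enyi information in terms of a single classical likelihood ratio. In
\S\ref{sec:profile}, we define the exponent and construct the tilted measures. The
theorems are stated and proved in \S\ref{sec:main}, and the questions they leave
open are described in \S\ref{sec:discussion}. The appendices contain the code
construction and a regularity result.

\section{Model and Notation}\label{sec:model}
All sets of letters are finite and all Hilbert spaces are finite dimensional. The
set of probability mass functions (pmfs) on $\cX$ is $\mathcal{P}(\cX)$, the
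Shannon entropy is $H$, and $|u|^{+}\DEF\max\{u,0\}$. The total mass of a measure
$\mu$ is $\|\mu\|$. For a measure $\mu$ on sequences, $\mu[p]$ is the mass of the
class of sequences with the composition $p$, and $\mu$ is \emph{symmetric} iff it
is constant on each such class. We write $a_n\asymp b_n$ iff $a_n/b_n$ lies
between two positive constants for all large $n$.

Let $\GG$ be a finite abelian group, $\cX\subset\GG$, and
$W:\cX\to\mathcal{P}(\GG)$. The \emph{shift channel} determined by $W$ is
\begin{align}
\label{eq:channel}
\cN(\rho)\DEF\sum\nolimits_{z\in\GG}N_z\rho N_z^{\dagger},
\qquad
N_z\DEF\sum\nolimits_{x\in\cX}\sqrt{W(z|x)}\,\ket{x-z}\bra{x}.
\end{align}
We call $x$ the input, $z$ the noise, and $y=x-z$ the output. The \emph{amplitude
damping channel} with the parameter $\gamma\in(0,1)$ is the case
$\cX=\GG=\mathbb{Z}_2$, $W(1|0)=0$, $W(1|1)=\gamma$. The quantum erasure channels
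and the bit flip channel are shift channels, as well. The product
$\cN^{\otimes n}$ is the shift channel on $\GG^{n}$ determined by the product of
$W$'s. We denote this product by $W$ too, and we set
$\mu W(z)\DEF\sum_x\mu(x)W(z|x)$.

An \emph{entanglement-assisted code} of length $n$ with $M$ messages consists of a
state shared by the sender and the receiver, an encoding channel for each message
$m$ from the sender's share to the input system $\mathsf{A}$ of $\cN^{\otimes n}$,
and a measurement $\{\Pi_m\}$ on the receiver's share $\mathsf{S}$ and the output
system $\mathsf{B}$. Its error probability for a uniformly distributed message is
$\Pe$. The infimum of $\Pe$ over all such codes with $M=\lceil e^{nR}\rceil$ is
$\Pen(R)$.

\section{Hypothesis Testing Problem, Likelihood Ratio, and Berry--Esseen Theorem}
\label{sec:HT}
The purpose of this section is to turn both sides of \eqref{eq:SPB} into classical
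extremal problems. We begin with the quantity on the right-hand side.

\begin{definition}
For $\alpha\in(0,1)$, the \emph{Petz--R\'enyi divergence} is
$D_{\alpha}(\rho\Vert\sigma)\DEF\frac{1}{\alpha-1}\ln\Tr[\rho^{\alpha}\sigma^{1-\alpha}]$.
The \emph{Petz--R\'enyi information} of $\cN$ and its regularization are
\begin{align*}
I_{\alpha}(\cN)\DEF\sup_{\psi_{\mathsf{SA}}}\inf_{\sigma_{\mathsf{B}}}
D_{\alpha}\big(\cN(\psi_{\mathsf{SA}})\big\Vert\psi_{\mathsf{S}}\otimes\sigma_{\mathsf{B}}\big),
\qquad
\Ireg(\cN)\DEF\lim_{n\to\infty}\tfrac1n I_{\alpha}(\cN^{\otimes n}).
\end{align*}
\end{definition}

For $\mu\in\mathcal{P}(\cX^{n})$, let $\EX_{\mu}$ be the expectation under
$\mu(x,z)\DEF\mu(x)W(z|x)$ and let $\mu(x|z)\DEF\mu(x,z)/\mu W(z)$. If the second
half of $\ket{\psi_{\mu}}\DEF\sum_x\sqrt{\mu(x)}\ket{x}\ket{x}$ is sent through
$\cN^{\otimes n}$, the resulting state is
\begin{align}
\label{eq:omega}
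\omega_{\mu}=\sum\nolimits_{z}\mu W(z)\ket{\phi_z}\bra{\phi_z},
\qquad
\ket{\phi_z}\DEF\sum\nolimits_{x}\sqrt{\mu(x|z)}\,\ket{x}\ket{x-z}.
\end{align}
The vectors $\phi_z$ with $\mu W(z)>0$ are orthonormal, so \eqref{eq:omega} is a
spectral decomposition. We identify pmfs with diagonal states.

\begin{definition}
For measures $\mu$ on $\cX^{n}$ and $\sigma$ on $\GG^{n}$, the \emph{likelihood
ratio} is
\begin{align}
\label{eq:Lambda}
\Lambda_{\mu,\sigma}(x,z)\DEF\frac{\mu(x)\,\sigma(x-z)}{\mu W(z)}.
\end{align}
\end{definition}
The ratio does not change if $\mu$ is multiplied by a constant. Its denominator
is the term through which different compositions interact.

\begin{lemma}\label{lem:converse}
If there is a code of length $n$ with $M$ messages and $\Pe\leq\epsilon$ on a
shift channel, then there is a symmetric $\mu\in\mathcal{P}(\cX^{n})$ such that
\begin{align}
\label{eq:converse}
\EX_{\mu}\big[\min\{1,M\epsilon\Lambda_{\mu,\sigma}\}\big]\leq4\epsilon
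\qquad\forall\sigma\in\mathcal{P}(\GG^{n}).
\end{align}
\end{lemma}

Lemma \ref{lem:converse} has the following counterpart, which is proved in
Appendix \ref{app:achievability}.

\begin{lemma}\label{lem:achievability}
Let $\mu\in\mathcal{P}(\cX^{n})$, a positive function $\sigma$ on $\GG^{n}$, a
positive integer $M$, and $\epsilon,A>0$ satisfy
\begin{align}
\label{eq:achievability}
\sum\nolimits_{x-z=y}\mu(x)W(z|x)
\min\Big\{1,\sqrt{M\epsilon\Lambda_{\mu,\sigma}(x,z)}\Big\}\leq A\epsilon\,\sigma(y)
\qquad\forall y\in\GG^{n}.
\end{align}
Then there is a code of length $n$ with $M$ messages and
$\Pe\leq8(A+A^{2})\|\sigma\|\epsilon$ on the shift channel.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:converse}]
We combine the argument of Matthews and Wehner \cite{matthewsW14} with that of
Nussbaum and Szko{\l}a \cite{nussbaumS09}. Write the state of $\mathsf{SA}$ after
the encoding of $m$ as $\sum_i\ket{\theta_{m,i}}\bra{\theta_{m,i}}$, where
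$\ket{\theta_{m,i}}=\sum_x(V_{m,i}\ket{x})\otimes\ket{x}$ and $V_{m,i}$ maps a copy
$\mathsf{A}'$ of $\mathsf{A}$ to $\mathsf{S}$. Let
\begin{align*}
J\DEF\sum_{x,x'}\ket{x}\bra{x'}\otimes\cN^{\otimes n}(\ket{x}\bra{x'}),
\qquad
\Omega\DEF\frac1M\sum_{m,i}V_{m,i}^{\dagger}\Pi_mV_{m,i},
\qquad
\rho\DEF\frac1M\sum_{m,i}V_{m,i}^{\dagger}V_{m,i}.
\end{align*}
The operator $\sum_iV_{m,i}V_{m,i}^{\dagger}$ is the state of $\mathsf{S}$, which
does not depend on $m$. Hence $\rho$ is a state and
\begin{align}
\label{eq:MW}
0\leq\Omega\leq\rho\otimes\id,
\qquad
\Tr_{\mathsf{A}'}\Omega=\id/M,
\qquad
\Tr[\Omega J]=1-\Pe.
\end{align}
Let $\mathcal{G}$ be the finite group generated by the permutations of the $n$
coordinates and the unitaries $\ket{x}\mapsto\chi(x)\ket{x}$, where $\chi$ is a
character of $\GG^{n}$. By \eqref{eq:channel}, $\cN^{\otimes n}$ commutes with the
conjugation by any $U\in\mathcal{G}$; thus $J$ commutes with
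$\overline{U}\otimes U$. Averaging $\Omega$ and $\rho$ over $\mathcal{G}$ therefore
preserves \eqref{eq:MW}. It turns $\rho$ into a symmetric pmf $\mu$, because the
characters separate points. The test $T\DEF\mu^{-1/2}\Omega\mu^{-1/2}$, with the
inverse taken on the support, satisfies $0\leq T\leq\id$,
$\Tr[(\id-T)\omega_{\mu}]\leq\epsilon$, and $\Tr[T(\mu\otimes\sigma)]=1/M$ for
every $\sigma$. For all $x,y,z$ we have
\begin{align*}
|\langle\phi_z|x,y\rangle|^{2}
\leq2|\bra{\phi_z}(\id-T)\ket{x,y}|^{2}+2|\bra{\phi_z}T\ket{x,y}|^{2}.
\end{align*}
Multiply by $\min\{\mu W(z),M\epsilon\mu(x)\sigma(y)\}$ and sum. The left-hand side
becomes that of \eqref{eq:converse}. The right-hand side becomes at most
$2\Tr[(\id-T)^{2}\omega_{\mu}]+2M\epsilon\Tr[T^{2}(\mu\otimes\sigma)]\leq4\epsilon$.
\end{proof}

Let $\sigma_n$ be the symmetric pmf on $\GG^{n}$ that gives the same mass to every
composition. The next lemma is an instance of the covariance argument of
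\cite{leditzkyKDW18}.

\begin{lemma}\label{lem:petz}
For any shift channel, $\alpha\in(0,1)$, and $n$, there is a symmetric
$\mu\in\mathcal{P}(\cX^{n})$ such that
$\EX_{\mu}[\Lambda_{\mu,\sigma_n}^{1-\alpha}]\leq2e^{-(1-\alpha)I_{\alpha}(\cN^{\otimes n})}$.
\end{lemma}
\begin{proof}
Let $d(\psi)\DEF D_{\alpha}(\cN^{\otimes n}(\psi)\Vert\psi_{\mathsf{S}}\otimes\sigma_n)$,
so that $I_{\alpha}(\cN^{\otimes n})\leq\sup_{\psi}d(\psi)$. By the data processing
inequality for $D_{\alpha}$ \cite{petz86}, it suffices to consider pure $\psi$. Let
$\psi'\propto\sum_{U\in\mathcal{G}}\ket{U}\otimes U_{\mathsf{A}}\psi$, where the new
register is a part of $\mathsf{S}$. Measuring this register, applying $U^{\dagger}$
to $\mathsf{B}$, and discarding the outcome maps the pair of states in $d(\psi')$
to the pair in $d(\psi)$, since $\sigma_n$ is invariant under $\mathcal{G}$. Thus
$d(\psi)\leq d(\psi')$. The vector $\psi'$ purifies a symmetric pmf $\mu$, so
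$d(\psi')=d(\psi_{\mu})$. Finally,
$e^{-(1-\alpha)d(\psi_{\mu})}=\EX_{\mu}[\Lambda_{\mu,\sigma_n}^{1-\alpha}]$ by
\eqref{eq:omega}.
\end{proof}

The sums in \eqref{eq:achievability} will be evaluated by the slicing argument of
\cite[Lemma 1]{chengN20}, in the following form.

\begin{lemma}\label{lem:BE}
Let $\xi$ be the sum of a constant and $N\geq0$ i.i.d.\ random variables with
variance $v_2>0$ and third absolute central moment $v_3$. Let
$\varDelta\DEF1+\sqrt{2/v_2}\,\big(\frac{1}{\sqrt{2\pi}}+1.12\frac{v_3}{v_2}\big)$.
Then for all $t\in(0,\frac14]$ and $\tau\in\mathbb{R}$,
\begin{align*}
\EX\big[e^{t\xi}\min\{1,e^{(\tau-\xi)/2}\}\big]\leq\frac{3\varDelta}{t\sqrt{N+1}}\,e^{t\tau}.
\end{align*}
\end{lemma}
\begin{proof}
For $N\geq1$, the Berry--Esseen theorem \cite{shevtsova10} bounds the distance
between the distribution function of $\xi$ and its Gaussian approximation by
$0.56\,v_3v_2^{-3/2}N^{-1/2}$. Hence each slice $\{\tau+j\leq\xi<\tau+j+1\}$ has
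probability at most $\varDelta/\sqrt{N+1}$; this is trivial for $N=0$. On the slice
$j$ the integrand is at most $e^{t\tau-j/4}$ if $j\geq0$ and at most
$e^{t\tau+t(j+1)}$ if $j<0$. The two geometric series add up to at most
$2/(1-e^{-t})\leq3/t$.
\end{proof}

\section{Composition Profile, Augustin Means, and The Error Exponent}
\label{sec:profile}
In this section we define the exponent $E(R)$ and derive the properties of it that
the proofs of the theorems rely on.

\subsection{Shift Channels}
Throughout, $\pi$ is a pmf on the pairs $(x,z)$ with $W(z|x)>0$. The pmfs of $x$,
$z$, and $x-z$ under $\pi$ are $\pi_X$, $\pi_Z$, and $\pi_Y$. Let
\begin{align*}
D(\pi)&\DEF H(\pi_X)-H(\pi)-\EX_{\pi}[\ln W],
&
I(\pi)&\DEF H(\pi_X)+H(\pi_Y)-H(\pi_Z),
\\
C&\DEF\max\nolimits_{p}I(p\circledast W),
&
K&\DEF\max\nolimits_{p}\min\nolimits_{\pi:\pi_X=p}\,[I(\pi)+2D(\pi)],
\end{align*}
where $(p\circledast W)(x,z)=p(x)W(z|x)$. The function $D$ is the conditional
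Kullback--Leibler divergence from $W$. The number $C$ is the entanglement-assisted
capacity, because the quantum mutual information in \cite{bsst02} is concave and
invariant under the characters, and hence is maximized by a diagonal input. Clearly
$K\leq C$. Since $D$ vanishes to the second order at $p\circledast W$, we have
$K<C$ unless, for some $p$ achieving $C$, the restriction of $I$ to $\{\pi_X=p\}$ is
stationary at $p\circledast W$.

For a continuous function $f$ on $\mathcal{P}(\cX)$, a threshold $a\in\mathbb{R}$,
and a closed interval $\cB\subset[0,\frac12]$, possibly a single point, let
\begin{align}
\label{eq:hat}
\hat f(s)&\DEF\max\nolimits_{\pi:\pi_Z=s}\,[f(\pi_X)-D(\pi)],
\\
\label{eq:L}
L_f(\pi)&\DEF I(\pi)-a+\hat f(\pi_Z)-D(\pi),
\\
\label{eq:T}
\opT_{\cB}f(p)&\DEF\min\nolimits_{\pi:\pi_X=p}\ \max\nolimits_{\beta\in\cB}\,
[D(\pi)+\beta L_f(\pi)].
\end{align}
The functions $\hat f$ and $\opT_{\cB}f$ are continuous, because a marginal of $\pi$
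can be varied while the corresponding conditional pmf is kept fixed. The operator
$\opT_{\cB}$ is monotone, and it is a contraction in the supremum norm with the
constant $\max\cB\leq\frac12$, like the value operator of a discounted game
\cite{shapley53}. The parameter $\beta$ stands for the order $\alpha$ with
$1-\alpha=\frac{\beta}{1-\beta}$. Thus $[0,\frac12]$ corresponds to the orders in
$[0,1]$, and $[0,\frac13]$ to the orders in $[\frac12,1]$.

\begin{definition}\label{def:exponent}
The \emph{profile} $F_{\cB}$ for the threshold $a$ is the unique continuous fixed
point of $\opT_{\cB}$, and $\Gamma_{\cB}(a)\DEF\max_pF_{\cB}(p)$. We drop the
subscript when $\cB=[0,\frac13]$, so that
\begin{align}
\label{eq:profile}
F(p)=\min\nolimits_{\pi:\pi_X=p}\big[D(\pi)+\tfrac13|L_F(\pi)|^{+}\big].
\end{align}
The \emph{exponent} $E(R)$ is the unique solution of $E=\Gamma(R-E)$.
\end{definition}

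Changing $a$ by $\eta$ changes $\opT f$ by at most $|\eta|/3$, and hence $F$ by at
most $|\eta|/2$. Thus $\Gamma$ is $\frac12$-Lipschitz, and $E$ is well defined and
$1$-Lipschitz. Choosing $\pi=p\circledast W$ in \eqref{eq:profile} we get
$\Gamma(a)\leq\frac13|C-a+\Gamma(a)|^{+}$. Therefore, for $a\leq C$ and $R\leq C$,
\begin{align}
\label{eq:apriori}
F\geq0,\qquad\hat F\leq\Gamma(a)\leq\tfrac{C-a}{2},\qquad0\leq E(R)\leq C-R.
\end{align}
The following lemma explains the definition: the best input gives the composition
$p$ a weight proportional to $e^{nF_{\cB}(p)}$.

\begin{lemma}\label{lem:types}
For any shift channel, $a$, and $\cB$, with the infimum taken over symmetric
$\mu\in\mathcal{P}(\cX^{n})$,
\begin{align}
\label{eq:types}
\lim_{n\to\infty}-\frac1n\ln\inf_{\mu}
\EX_{\mu}\Big[\min_{\beta\in\cB}\big(e^{na}\Lambda_{\mu,\sigma_n}\big)^{\frac{\beta}{1-\beta}}\Big]
=\Gamma_{\cB}(a).
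\end{align}
\end{lemma}
\begin{proof}
Write $\mu[p]=\theta e^{nu(p)}$ for a number $\theta>0$ to be chosen; compositions
of zero mass are ignored. Define $\hat u$ and $L_u$ by \eqref{eq:hat} and
\eqref{eq:L}, with $\pi$ restricted to the joint compositions of length $n$. By the
standard estimates for composition classes \cite[Ch.~2]{csiszarK}, the following
hold up to factors polynomial in $n$, uniformly in $\mu$. The joint composition
$\pi$ has probability $\theta e^{n(u(\pi_X)-D(\pi))}$; hence $\mu W[s]$ is
$\theta e^{n\hat u(s)}$; hence $\Lambda_{\mu,\sigma_n}$ is
$e^{n(u(\pi_X)-\hat u(\pi_Z)-I(\pi))}$ on the class of $\pi$. So this class
contributes
\begin{align}
\label{eq:contribution}
\theta\exp\Big(n\min_{\beta\in\cB}\frac{u(\pi_X)-D(\pi)-\beta L_u(\pi)}{1-\beta}+o(n)\Big)
\end{align}
to the expectation in \eqref{eq:types}. Note also that if $\pi_X$, or $\pi_Z$, is a
composition of length $n$, then $\pi$ is within $O(1/n)$ of a joint composition
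with the same marginal.

First let $u=F_{\cB}$, and let $\theta=e^{-n\Gamma_{\cB}(a)+o(n)}$ be the normalizing
constant. Then $\hat u=\hat F_{\cB}+o(1)$, and the fixed point equation shows that
\eqref{eq:contribution} is at most $\theta e^{o(n)}$ for every $\pi$. Thus the
infimum is at most $e^{-n\Gamma_{\cB}(a)+o(n)}$.

Next let $\mu$ be arbitrary and let $\theta$ be the expectation in
\eqref{eq:types}. No contribution exceeds $\theta$, so
$u(\pi_X)\leq\max_{\beta\in\cB}[D(\pi)+\beta L_u(\pi)]+o(1)$ for all joint
compositions $\pi$. Let $b\DEF\max_p|u(p)-F_{\cB}(p)|^{+}$. Then
$L_u\leq L_{F_{\cB}}+b$. Minimizing over $\pi$ with $\pi_X=p$ and using uniform
continuity, we get $u(p)\leq F_{\cB}(p)+\frac b2+o(1)$. Thus $b=o(1)$, uniformly in
$\mu$, and $1=\sum_p\mu[p]\leq\theta e^{n\Gamma_{\cB}(a)+o(n)}$.
\end{proof}

For large thresholds the orders below one half are not needed.

\begin{lemma}\label{lem:critical}
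If $\frac{2K+C}{3}\leq a\leq C$, then $F_{[0,1/2]}=F$.
\end{lemma}
\begin{proof}
Suppose that $f-H$ is convex. In terms of the conditional pmf $V$ of $x$ given $z$,
\begin{align*}
(\hat f-H)(s)=\max\nolimits_{V}\Big[(f-H)(sV)
+\sum\nolimits_{x,z}s(z)V(x|z)\ln\tfrac{W(z|x)}{V(x|z)}\Big],
\end{align*}
which is a maximum of convex functions of $s$. Furthermore,
\begin{align*}
D(\pi)+\beta L_f(\pi)-H(\pi_X)
&=-(1-2\beta)H(\pi)-\beta\big[H(\pi)-H(\pi_Y)\big]\\
&\qquad+\beta(\hat f-H)(\pi_Z)-(1-\beta)\EX_{\pi}[\ln W]-\beta a.
\end{align*}
This is convex in $\pi$ for $\beta\in[0,\frac12]$, because the entropy and the
conditional entropy are concave. Hence $\opT f-H$ is convex. Iterating from $f=0$ we
conclude that $F-H$ is convex.

Fix $p$ and let $k(\beta)\DEF\min_{\pi:\pi_X=p}[D(\pi)+\beta L_F(\pi)]$. By the
convexity just shown and the minimax theorem,
$\opT_{\cB}F(p)=\max_{\beta\in\cB}k(\beta)$ for every $\cB$. The function $k$ is
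concave, $k(0)=0$, and $3k(\frac13)\leq K-a+\frac{C-a}{2}\leq0$ by
\eqref{eq:apriori}. Thus $k\leq0$ on $[\frac13,\frac12]$, and
$\opT_{[0,1/2]}F=\opT F=F$.
\end{proof}

\subsection{The Amplitude Damping Channel}
For this channel $\pi$ gives the masses $1-p$, $p-s$, $s$ to the pairs $(0,0)$,
$(1,0)$, $(1,1)$. We identify $\pi$ with $(p,s)$, $\pi_X$ with $p$, and $\pi_Z$ with
$s$. With $h$ denoting the binary entropy,
\begin{align*}
D(p,s)=s\ln\tfrac{s}{\gamma p}+(p-s)\ln\tfrac{p-s}{(1-\gamma)p},
\qquad
I(p,s)=h(p)+h(p-s)-h(s).
\end{align*}
For $0<s<p<1$ we have
\begin{align}
\label{eq:derivatives}
\partial_sI(p,s)=-\ln\Big(1+\tfrac{1-p}{s(p-s)}\Big)<0,
\qquad
\tfrac{\mathrm{d}^{2}}{\mathrm{d}p^{2}}I(p,\gamma p)
=\tfrac1p\Big[\tfrac{\gamma}{1-\gamma p}-\tfrac{1}{1-p}-\tfrac{1-\gamma}{1-(1-\gamma)p}\Big]
<-(1-\gamma).
\end{align}
Since $I(p,\gamma p)$ vanishes at $p=0$ and $p=1$, the capacity is achieved by a
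unique $p^{*}\in(0,1)$, and $K<C$. The next lemma is proved in Appendix
\ref{app:regularity}.

\begin{lemma}\label{lem:regularity}
Let $\cU\subset(0,\gamma)$ be a compact interval with $\gamma p^{*}$ in its interior.
Let $\delta\DEF C-a$ and $\cJ\DEF[p^{*}-\delta^{1/3},p^{*}+\delta^{1/3}]$. There are
$\delta_0,c_0>0$ such that the following hold for all $\delta\in(0,\delta_0)$.
\begin{enumerate}[(a)]
\item $F$ is continuously differentiable on $[0,1]$ and $\hat F$ is on $\cU$. Their
derivatives tend to zero uniformly as $\delta\downarrow0$. There is a $p_0\in\cJ$,
and for each $s\in\cU$ there is a $P(s)\in[s+c_0,1-c_0]$, such that
\begin{align}
\label{eq:growthF}
F(p)&\leq\Gamma(a)-c_0\delta^{2}(p-p_0)^{2}&&\forall p\in[0,1],
\\
\label{eq:growthhat}
F(p)-D(p,s)&\leq\hat F(s)-c_0(p-P(s))^{2}&&\forall p\in[s,1].
\end{align}
\item If $p\notin\cJ$, then $F(p)=0$ and $I(p,\gamma p)\leq a-\delta$. If $p\in\cJ$,
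then there is an $s(p)$ with $D(p,s(p))=F(p)$ and $L_F(p,s(p))\leq0$; moreover
$s(p)\to\gamma p^{*}$ uniformly on $\cJ$ as $\delta\downarrow0$.
\item The sequence defined from $p_0$ by $s_k\DEF s(p_k)$ and $p_{k+1}\DEF P(s_k)$
stays in $\cJ$. At the point $(p_k,s_k)$ we have $L_F=0$ and $\partial_sL_F\neq0$,
and for $\beta_k\DEF-\partial_sD/\partial_sL_F$ the function $D+\beta_kL_F-F$ vanishes
together with its gradient. Furthermore,
\begin{align}
\label{eq:orders}
c_0\delta2^{-k}\leq\beta_k\leq\tfrac15
\qquad\text{and}\qquad
\lim\nolimits_{k\to\infty}\beta_k=0.
\end{align}
\item $\Gamma$ is differentiable at $a$, and
$\Gamma(a+\eta)=\Gamma(a)+\Gamma'(a)\eta+O(\eta^{2})$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

The composition $p_{k+1}$ is the one that contributes most to the noise composition
$s_k$ at which $p_k$ starts to make errors. To each pair $(p_k,s_k)$ there
corresponds a tilted measure.

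\begin{lemma}\label{lem:tilted}
In the setting of Lemma \ref{lem:regularity}, let $\pi_k$ be the pmf $(p_k,s_k)$,
$q_k\DEF(\pi_k)_Y$, $t_k\DEF\frac{\beta_k}{1-\beta_k}$, and
\begin{align*}
\mu_k(x)\DEF(\pi_k)_X(x)\,e^{F(p_k)+(x-p_k)F'(p_k)},
\qquad
\xi_k(x,z)\DEF\ln\frac{\mu_{k+1}W(z)}{\mu_k(x)\,q_k(x-z)}-a.
\end{align*}
Then $\|\mu_0\|=e^{\Gamma(a)}$, and for all $k\geq0$
\begin{align}
\label{eq:tilted}
\mu_k(x)W(z|x)=\pi_k(x,z)\,e^{t_k\xi_k(x,z)}.
\end{align}
\end{lemma}
\begin{proof}
The first claim holds because $F'(p_0)=0$. If a function of a pmf is differentiable
at an interior point of the simplex, then its first order approximation there is the
expectation of a unique function of the letter, which we call its tangent. The
tangent of $H$ at $\pi$ is $-\ln\pi$, and the tangent of $F-H$ at $p_k$ is
$\ln\mu_k$. Let $\ln\nu_k$ be the tangent of $\hat F-H$ at $s_k$. The function
\begin{align*}
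F(\pi_X)-D(\pi)-\hat F(\pi_Z)
=(F-H)(\pi_X)+H(\pi)+\EX_{\pi}[\ln W]-(\hat F-H)(\pi_Z)-H(\pi_Z)
\end{align*}
attains its maximum value, zero, at the interior point $\pi'=(p_{k+1},s_k)$. Its
tangent there is zero, i.e., $\mu_{k+1}(x)W(z|x)=\nu_k(z)\pi'(x|z)$. Summing over
$x$ we get $\nu_k=\mu_{k+1}W$. Similarly,
\begin{align*}
(1+t_k)(D+\beta_kL_F-F)
&=-H(\pi)-\EX_{\pi}[\ln W]-(1+t_k)(F-H)(\pi_X)\\
&\qquad+t_k\big[H(\pi_Y)+(\hat F-H)(\pi_Z)-a\big]
\end{align*}
has the tangent $\ln\pi_k-\ln W-\ln\mu_k+t_k\xi_k$ at $\pi_k$. This tangent is zero by
Lemma \ref{lem:regularity}(c).
\end{proof}

\begin{remark}
Let $\alpha_k\DEF1-t_k$, and let $W_k$ be the classical channel with
$W_k(y|x)^{\alpha_k}\propto W(x-y|x)\,\mu_{k+1}W(x-y)^{-t_k}$. By \eqref{eq:tilted},
$\pi_k(y|x)\propto W_k(y|x)^{\alpha_k}q_k(y)^{1-\alpha_k}$, and the output pmf of
$\pi_k$ is $q_k$ itself. This is the fixed point property that characterizes the
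order $\alpha_k$ Augustin mean of $W_k$ for the composition $p_k$
\cite{nakiboglu19}. Hence each $k$ gives a copy of the configuration used in
\cite{chengN20,nakiboglu20}, on a channel that is determined by the next copy.
\end{remark}

\section{The Reliability Function}\label{sec:main}
\begin{theorem}\label{thm:exponent}
For any shift channel and $R\in(0,C)$ we have
$\liminf_{n}-\frac1n\ln\Pen(R)\geq E(R)$. If in addition $R>\frac{K+2C}{3}$, then
\begin{align*}
\lim\nolimits_{n\to\infty}-\tfrac1n\ln\Pen(R)=E(R).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:refined}
For the amplitude damping channel with any $\gamma\in(0,1)$, there is an
$R_{\gamma}<C$ such that at every $R\in(R_{\gamma},C)$ the function $E$ is
differentiable and
\begin{align*}
\Pen(R)\asymp n^{-0.5(1-E'(R))}\,e^{-nE(R)}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:failure}
For the amplitude damping channel with any $\gamma\in(0,1)$ and every
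$R\in(R_{\gamma},C)$,
\begin{align*}
E(R)>\sup\nolimits_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}\big(\Ireg(\cN)-R\big).
\end{align*}
\end{theorem}

Theorems \ref{thm:refined} and \ref{thm:failure} together disprove \eqref{eq:SPB}.
They also show that on these channels there is no critical rate, below the capacity,
above which \eqref{eq:CL} is tight.

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Let $a=R-E(R)$ and $\epsilon=e^{-nE(R)}$, so that $\Gamma(a)=E(R)$ and
$M\epsilon\leq2e^{na}$. Lemma \ref{lem:types} for $\cB=[0,\frac13]$ provides a
symmetric $\mu$ with
$\EX_{\mu}[\min\{1,\sqrt{M\epsilon\Lambda_{\mu,\sigma_n}}\}]\leq\epsilon e^{o(n)}$.
For $\sigma=\sigma_n$, the left-hand side of \eqref{eq:achievability} is a symmetric
function of $y$ whose sum is this expectation. Hence \eqref{eq:achievability} holds
with $A=e^{o(n)}$, and the first claim follows from Lemma \ref{lem:achievability}.

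If $R>\frac{K+2C}{3}$, then $R-E(R)\geq2R-C>\frac{2K+C}{3}$ by \eqref{eq:apriori}.
Suppose that $\Pen(R)<e^{-nE_1}$ for infinitely many $n$ and some $E_1>E(R)$.
Decreasing $E_1$, we can assume that $R-E_1\geq\frac{2K+C}{3}$. Lemma
\ref{lem:converse} for $\epsilon=e^{-nE_1}$, Lemma \ref{lem:types} for
$\cB=[0,\frac12]$, and Lemma \ref{lem:critical} imply
\begin{align*}
E_1\leq\Gamma_{[0,1/2]}(R-E_1)=\Gamma(R-E_1)\leq E(R)+\tfrac12(E_1-E(R)),
\end{align*}
which contradicts $E_1>E(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
As $\delta\downarrow0$, the measures $\mu_k$ tend to $(1-p^{*},p^{*})$ and the pmfs
$\pi_k$ tend to $(p^{*},\gamma p^{*})$, uniformly in $k$. Thus
\begin{align}
\label{eq:nonsingular}
\xi_k(0,0)-\xi_k(1,1)\to\ln\tfrac{1-\gamma p^{*}}{\gamma(1-p^{*})}>0.
\end{align}
We decrease $\delta_0$ so that $\delta_0<\frac23(C-K)$, so that the differences in
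\eqref{eq:nonsingular} and all masses of $\mu_k$ and $\pi_k$ are bounded away from
zero and infinity, and so that the points $(p,s(p))$ for $p\in\cJ$ lie in a fixed
compact subset of $\{0<s<p<1,\ s\in\operatorname{int}\cU\}$. We set
$R_{\gamma}\DEF\max\{0,C-\delta_0/2\}$. For $R\in(R_{\gamma},C)$ let
\begin{align*}
R_n\DEF\tfrac1n\ln\tfrac{M}{\sqrt n},
\qquad
a_n\DEF R_n-E(R_n),
\qquad
\epsilon_n\DEF n^{-1/2}e^{-nE(R_n)}.
\end{align*}
Then $M\epsilon_n=e^{na_n}$ and $\Gamma(a_n)=E(R_n)$. By \eqref{eq:apriori}, the
thresholds $a_n$ converge to a point of $(C-\delta_0,C)$. Lemma
\ref{lem:regularity}(d) and the equation $E=\Gamma(R-E)$ give
$E(R+\eta)=E(R)+E'(R)\eta+O(\eta^{2})$ with $E'=\Gamma'/(1+\Gamma')$. Since
$R_n=R-\frac{\ln n}{2n}+o(\frac1n)$, it follows that
$\epsilon_n\asymp n^{-0.5(1-E'(R))}e^{-nE(R)}$. We prove that
$\Pen(R)\asymp\epsilon_n$. Below, $A$ and $c$ denote positive constants that depend
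only on $\gamma$ and $R$ and may change from line to line.

\emph{Upper bound.} Apply Lemma \ref{lem:tilted} for $a=a_n$. Let $N(y)$ be the
number of zeros in $y$, and let
\begin{align*}
\mu\DEF\sum\nolimits_{k\geq0}32^{-k}\mu_k^{\otimes n},
\qquad
\sigma(y)\DEF\tfrac{n+1}{N(y)+1}\sum\nolimits_{k\geq0}2^{-k}q_k^{\otimes n}(y).
\end{align*}
Then $\|\mu\|\geq e^{n\Gamma(a)}$. Also $\|\sigma\|\leq A$, because the mean of
$\frac{n+1}{N+1}$ under $q_k^{\otimes n}$ is at most $1/q_k(0)$. We shall bound
\begin{align*}
\Psi(y)\DEF\sum\nolimits_{x-z=y}\mu(x)W(z|x)
\min\Big\{1,\sqrt{e^{na}\Lambda_{\mu,\sigma}(x,z)}\Big\}.
\end{align*}
Each summand is non-decreasing in $\mu(x)$ and non-increasing in $\mu W(z)$. The
number $\mu(x)$ is the average of the numbers $2\cdot16^{-k}\mu_k^{\otimes n}(x)$ with
the weights $2^{-k-1}$, so it is bounded by one of them. Moreover
$\mu W\geq32^{-k-1}(\mu_{k+1}W)^{\otimes n}$ for all $k$. Therefore
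\eqref{eq:tilted} implies
\begin{align*}
\Psi(y)\leq\sum\nolimits_{k\geq0}2\cdot16^{-k}q_k^{\otimes n}(y)\,
\EX_{\pi_k^{\otimes n}}\Big[e^{t_k\xi}\min\{1,e^{(\tau_k-\xi)/2}\}\,\Big|\,y\Big],
\qquad
e^{\tau_k}\DEF\frac{2^{k+6}\sigma(y)}{q_k^{\otimes n}(y)},
\end{align*}
where $\xi=\sum_i\xi_k(x_i,z_i)$ in the $k$th term. If $y_i=1$, then
$(x_i,z_i)=(1,0)$. If $y_i=0$, then $(x_i,z_i)$ is $(0,0)$ or $(1,1)$. Thus, given
$y$, the variable $\xi$ is a constant plus $N(y)$ i.i.d.\ terms. Their variance is
bounded below and their third central moment is bounded above, uniformly in $k$, by
the choice of $\delta_0$. By \eqref{eq:orders}, $c2^{-k}\leq t_k\leq\frac14$. Hence
Lemma \ref{lem:BE} gives
\begin{align*}
\Psi(y)\leq A\,\sigma(y)\sum_{k\geq0}\frac{16^{-k}\,2^{k}\,2^{k/4}}{\sqrt{N(y)+1}}
\bigg(\frac{q_k^{\otimes n}(y)}{\sigma(y)}\bigg)^{1-t_k}
\leq\frac{A\,\sigma(y)}{\sqrt{n+1}}\sum_{k\geq0}2^{-7k/4}.
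\end{align*}
In the second step we used $q_k^{\otimes n}/\sigma\leq2^{k}\frac{N+1}{n+1}$ and
$1-t_k\geq\frac12$. Consequently $\Psi(y)/\|\mu\|\leq A\epsilon_n\sigma(y)$, which is
\eqref{eq:achievability} for the pmf $\mu/\|\mu\|$ and $\epsilon=\epsilon_n$. Lemma
\ref{lem:achievability} yields $\Pen(R)\leq A\epsilon_n$.

\emph{Lower bound.} Fix a compact neighborhood of $\lim_na_n$ in $(C-\delta_0,C)$. We
claim that for all large $n$, if a code with $M$ messages has $\Pe\leq\epsilon$ and
$a\DEF\frac1n\ln(M\epsilon)$ lies in this neighborhood, then
\begin{align}
\label{eq:claim}
\epsilon\geq c\,n^{-1/2}e^{-n\Gamma(a)}.
\end{align}
The claim suffices. Indeed, suppose $\Pen(R)<\epsilon\DEF\vartheta\epsilon_n$ for a
fixed $\vartheta\in(0,1)$ and a large $n$. Then $a=a_n+\frac1n\ln\vartheta$ and
$\Gamma(a)\leq\Gamma(a_n)-\frac{1}{2n}\ln\vartheta$. Thus \eqref{eq:claim} gives
$\vartheta\geq c\sqrt{\vartheta}$, which is false for $\vartheta<c^{2}$.

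To prove the claim, take $\mu$ from Lemma \ref{lem:converse} and write
$\mu[p]=\epsilon\sqrt n\,u(p)e^{nF(p)}$. Cover $[0,1]$ by disjoint intervals of length
$n^{-1/2}$, called windows. Each window contains at most $2\sqrt n$ compositions. Let
$u^{*}$ be the largest sum of $u$ over a window. Summing window by window,
\begin{align}
\label{eq:gaussian}
\sum\nolimits_{p}u(p)e^{-cn(p-p')^{2}}\leq Au^{*}\qquad\forall p'\in[0,1].
\end{align}
By \eqref{eq:growthF} and \eqref{eq:gaussian},
$1=\sum_p\mu[p]\leq A\epsilon\sqrt n\,e^{n\Gamma(a)}u^{*}$. Hence it is enough to show
that $u^{*}\leq A$.

Let $b(p,s)$ be the binomial probability of the noise composition $s$ given an input
of the composition $p$. Always $b(p,s)\leq e^{-nD(p,s)}$. By Stirling's formula,
$b(p,s)\asymp n^{-1/2}e^{-nD(p,s)}$ when $s$ and $p-s$ are bounded away from zero. For
$s\in\cU$ we use the second estimate if $p-s\geq c_0/2$, and the first one otherwise.
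In the latter case $|p-P(s)|\geq c_0/2$, so half of the quadratic term in
\eqref{eq:growthhat} absorbs the factor $\sqrt n$. Thus \eqref{eq:growthhat} and
\eqref{eq:gaussian} imply
\begin{align}
\label{eq:noise}
\mu W[s]=\sum\nolimits_{p}\mu[p]\,b(p,s)\leq A\epsilon u^{*}e^{n\hat F(s)}
\qquad\forall s\in\cU.
\end{align}
For arbitrary $s$, the first estimate alone gives \eqref{eq:noise} with $A$ replaced
by a polynomial in $n$.

Consider a window in which the sum of $u$ is $u^{*}$. To each composition $p$ in it we
attach a noise composition $s$. If $p\in\cJ$, then $s$ is a multiple of $1/n$ nearest
to $s(p)$. If $p\notin\cJ$, then $s$ is a mode of $b(p,\cdot)$, so that
$|s-\gamma p|\leq1/n$ and $b(p,s)\geq cn^{-1/2}$. In both cases Lemma
\ref{lem:regularity}(b) gives
\begin{align}
\label{eq:mass}
\mu[p]\,b(p,s)\geq c\,\epsilon\,u(p).
\end{align}
Since \eqref{eq:converse} holds for every $\sigma$, we can adapt $\sigma$ to the
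window. Let $\sigma$ be symmetric, with mass at least $\frac{1}{2\sqrt n}$ on each of
the attached output compositions $p-s$. On the class of $(p,s)$,
\begin{align*}
\Lambda_{\mu,\sigma}=\frac{\mu[p]\,\sigma[p-s]}{\mu W[s]}\cdot
\frac{\binom{n}{ns}}{\binom{n}{np}\binom{n}{n(p-s)}}.
\end{align*}
For $p\in\cJ$ the last fraction is at least $c\sqrt n\,e^{-nI(p,s)}$. Then
\eqref{eq:noise} and Lemma \ref{lem:regularity}(a,b) give
\begin{align}
\label{eq:ratio}
e^{na}\Lambda_{\mu,\sigma}
\geq c\sqrt n\,\frac{u(p)}{u^{*}}\,e^{n(F(p)-D(p,s)-L_F(p,s))}
\geq c\sqrt n\,\frac{u(p)}{u^{*}}.
\end{align}
For $p\notin\cJ$ we have $a-I(p,s)-\hat F(s)\geq\frac{\delta}{2}-o(1)$ by Lemma
\ref{lem:regularity}(b) and \eqref{eq:apriori}. This margin absorbs all polynomial
factors, so the final bound in \eqref{eq:ratio} holds in this case too. Substituting
\eqref{eq:mass} and \eqref{eq:ratio} into \eqref{eq:converse}, we get
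\begin{align*}
\sum\nolimits_{p\text{ in the window}}u(p)\min\big\{1,\sqrt n\,u(p)/u^{*}\big\}\leq A.
\end{align*}
The values $u(p)$ that are smaller than $u^{*}/(4\sqrt n)$ add up to at most
$u^{*}/2$, and the others add up to at most $4A$. Hence $u^{*}\leq8A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Let $a=R-E(R)$. Lemmas \ref{lem:critical} and \ref{lem:regularity} both apply to this
threshold. For $\beta\in[0,\frac12]$ we have
$\opT_{\{\beta\}}F\leq\opT_{[0,1/2]}F=F$. Iterating the monotone operator
$\opT_{\{\beta\}}$, we see that $f\DEF F_{\{\beta\}}$ satisfies $f\leq F$. We claim that
\begin{align}
\label{eq:strict}
\Gamma_{\{\beta\}}(a)<\Gamma(a)\qquad\forall\beta\in[0,\tfrac12].
\end{align}
For $\beta=0$ we have $f=0$, whereas $\Gamma(a)>0$ by \eqref{eq:growthF}. Let
$\beta>0$ and suppose that \eqref{eq:strict} fails. Then $f(p_0)=F(p_0)$, because
$p_0$ is the only maximizer of $F$. If $f(p_k)=F(p_k)$ for some $k$, then
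\begin{align*}
F(p_k)=f(p_k)\leq D(p_k,s)+\beta L_f(p_k,s)\leq D(p_k,s)+\beta L_F(p_k,s)
\qquad\forall s\in[0,p_k].
\end{align*}
At $s=s_k$ the last expression is equal to $F(p_k)$ by Lemma
\ref{lem:regularity}(b,c). This has two consequences. First, $s_k$ is an interior
minimizer of the last expression, so $\beta=\beta_k$. Second,
$\hat f(s_k)=\hat F(s_k)$. Since $f\leq F$ and $p_{k+1}$ is the only maximizer of
$F-D(\cdot,s_k)$, this forces $f(p_{k+1})=F(p_{k+1})$. By induction $\beta_k=\beta$ for
all $k$, which contradicts \eqref{eq:orders}. Thus \eqref{eq:strict} holds.

The fixed point of a uniform contraction depends continuously on a parameter if the
contraction does. Hence $\Gamma_{\{\beta\}}(a)$ is continuous in $\beta$, and there is
a $\zeta>0$ such that $\Gamma_{\{\beta\}}(a)\leq E(R)-\zeta$ on $[0,\frac12]$. For
$\alpha\in(0,1)$ and $\beta=\frac{1-\alpha}{2-\alpha}$, Lemmas \ref{lem:petz} and
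\ref{lem:types} give
\begin{align*}
(1-\alpha)\big(\Ireg(\cN)-R+E(R)\big)\leq\Gamma_{\{\beta\}}(a)\leq E(R)-\zeta.
\end{align*}
Therefore $\frac{1-\alpha}{\alpha}(\Ireg(\cN)-R)\leq E(R)-\zeta$ for all
$\alpha\in(0,1)$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Regularization allows an arbitrary input on many uses of the channel, and one might
expect it to account for every benefit of correlated inputs. Theorem
\ref{thm:failure} shows that it does not. The best input is a superposition of
infinitely many components with different exponential weights, and the error
probabilities of these components cannot all be estimated tightly by a single moment
of the likelihood ratio. The correct exponent is nevertheless easier to evaluate than
a regularized quantity: no limit over the block length is involved, and the iteration
of \eqref{eq:profile} converges with the ratio $\frac13$.

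The range of rates in Theorem \ref{thm:exponent} is explicit, but we have estimated
neither $R_{\gamma}$ nor the size of the gap in Theorem \ref{thm:failure}. We have
also not determined the reliability function of a general quantum channel. The
covariance of the shift channels was used to make the inputs diagonal, and without it
the profile would have to be replaced by an operator. We expect the failure of
\eqref{eq:SPB} to be the rule for channels without symmetry, but we have proved it
only for amplitude damping. Whether the analogous bound holds for unassisted codes
with entangled codewords is a separate question, which our example does not answer.

\appendices
\section{The Achievability Counterpart of Lemma \ref{lem:converse}}
\label{app:achievability}
The encoder below is the position-based encoder of Anshu, Jain, and Warsi
\cite{anshuJW19}. The decoder examines the eigenvectors of all hypotheses in the order
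of decreasing eigenvalues, an ordering used for multiple hypothesis testing by Li
\cite{li16}; for one-shot pairwise bounds in that problem see \cite{chengL26}.
Inequality \eqref{eq:union} is a form of Gao's union bound \cite{gao15}. We apply it
to only a part of the state, which plays the role of the truncation in the random
coding union bound \cite{polyanskiyPV10}.

\begin{proof}[Proof of Lemma \ref{lem:achievability}]
Let $\Pi_1,\ldots,\Pi_l$ be orthogonal projections, let
$V_i\DEF(\id-\Pi_i)\cdots(\id-\Pi_1)$ with $V_0\DEF\id$, and let
$Q(v)\DEF2\operatorname{Re}\bra{v}(\id-V_l)\ket{v}$. Since $V_l$ is a contraction, $Q$
is a non-negative quadratic form and $Q(v)\leq4\|v\|^{2}$. We first show that
\begin{align}
\label{eq:union}
Q(v)\leq4\sum\nolimits_{i}\|\Pi_iv\|^{2}.
\end{align}
The vectors $d_i\DEF v-V_iv$ satisfy $d_i=\Pi_iv+(\id-\Pi_i)d_{i-1}$. Hence
$\|d_i\|^{2}-\|d_{i-1}\|^{2}=\|\Pi_iv\|^{2}-\|\Pi_id_{i-1}\|^{2}$, and summing gives
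$\sum_i\|\Pi_id_{i-1}\|^{2}\leq\sum_i\|\Pi_iv\|^{2}$. Now \eqref{eq:union} follows from
$\langle v|d_l\rangle=\sum_i\langle\Pi_iv|\Pi_iv-\Pi_id_{i-1}\rangle$ and the
Cauchy--Schwarz inequality. Consequently, for any unit vector $w=v+v'$,
\begin{align}
\label{eq:truncated}
1-|\bra{w}V_l\ket{w}|^{2}\leq Q(w)\leq2Q(v')+2Q(v)
\leq8\|v'\|^{2}+8\sum\nolimits_{i}\|\Pi_iv\|^{2}.
\end{align}

The parties share $M$ copies of $\psi_{\mu}$, on the systems
$\mathsf{S}_j\mathsf{A}_j$. To send $m$, the sender puts $\mathsf{A}_m$ into the
channel. By \eqref{eq:omega}, the receiver's state is then the mixture of the vectors
\begin{align*}
w=\ket{\phi_z}_{\mathsf{S}_m\mathsf{B}}\otimes\bigotimes\nolimits_{j\neq m}\ket{x_j}_{\mathsf{S}_j}
\qquad\text{with the weights}\qquad
\lambda_w=\mu W(z)\prod\nolimits_{j\neq m}\mu(x_j).
\end{align*}
List the vectors of positive weight of all messages, labeled by
$(m,z,(x_j)_{j\neq m})$, in an order in which $\lambda_w$ is non-increasing. The
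receiver measures the projections $\ket{w}\bra{w}$ one after another in this order,
and declares the message of the first one that succeeds. If the state is $w$, the
error probability is at most the left-hand side of \eqref{eq:truncated}, where the
$\Pi_i$ are the projections onto the predecessors of $w$.

Write $\Lambda$ for $\Lambda_{\mu,\sigma}$. Let $v$ be obtained from $w$ by keeping in
$\phi_z$ only those $x$ for which $M\epsilon\Lambda(x,z)\leq1$, and let $v'=w-v$. Fix
$m$. Summing \eqref{eq:achievability} over $y$ we get
\begin{align}
\label{eq:first}
\sum\nolimits_{w}\lambda_w\|v'\|^{2}
=\sum\nolimits_{x,z:\,M\epsilon\Lambda(x,z)>1}\mu(x,z)\leq A\epsilon\|\sigma\|.
\end{align}
The other vectors of the message $m$ are orthogonal to $v$. A vector $w'$ of a
message $j\neq m$ has at most one basis vector $\ket{x_1,\ldots,x_M,y}$ in common with
$v$. If there is one, then $w'$ is determined by $w$, $j$, and $x\DEF x_m$: with
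$x'\DEF x_j$ and $y=x-z$, its noise is $z'=x'-y$. In that case
\begin{align*}
|\langle w'|v\rangle|^{2}=\mu(x|z)\,\mu(x'|z'),
\qquad
\frac{\lambda_{w'}}{\lambda_w}=\frac{\mu W(z')\,\mu(x)}{\mu W(z)\,\mu(x')}
=\frac{\Lambda(x,z)}{\Lambda(x',z')}.
\end{align*}
Thus a predecessor contributes only if
$\Lambda(x',z')\leq\Lambda(x,z)\leq\frac{1}{M\epsilon}$, and then
\begin{align*}
\mu(x')\,\mu(x'|z')=\frac{\mu(x',z')\Lambda(x',z')}{\sigma(y)}
\leq\frac{\mu(x',z')\sqrt{\Lambda(x,z)\Lambda(x',z')}}{\sigma(y)}.
\end{align*}
Averaging over $w$, summing over the $M-1$ values of $j$, and using
\eqref{eq:achievability}, we obtain
\begin{align}
\label{eq:second}
\sum_{w}\lambda_w\sum_{w'\text{ before }w}|\langle w'|v\rangle|^{2}
\leq\sum_{y}\frac{M}{\sigma(y)}
\bigg(\sum_{x-z=y,\ M\epsilon\Lambda(x,z)\leq1}\mu(x,z)\sqrt{\Lambda(x,z)}\bigg)^{2}
\leq A^{2}\epsilon\|\sigma\|.
\end{align}
The lemma follows from \eqref{eq:truncated}, \eqref{eq:first}, and \eqref{eq:second}.
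\end{proof}

\section{Regularity of The Profile}\label{app:regularity}
\begin{proof}[Proof of Lemma \ref{lem:regularity}]
In Steps 1--4 the symbols $o$ and $O$ refer to $\delta\downarrow0$, and they are
uniform in all other variables.

Near $(p^{*},\gamma p^{*})$ the function $D$ is $(s-\gamma p)^{2}$ times a smooth
positive function. Hence the equation
$r=\operatorname{sgn}(s-\gamma p)\sqrt{2D(p,s)}$ has a smooth solution $s=S(p,r)$ on a
closed rectangle centered at $(p^{*},0)$, with $S(p,0)=\gamma p$ and $\partial_rS>0$.
Let $\ell_0(p,r)\DEF I(p,S(p,r))-C-r^{2}/2$. By \eqref{eq:derivatives}, at $(p^{*},0)$
\begin{align*}
\ell_0=\partial_p\ell_0=0,
\qquad
\kappa\DEF-\partial_r\ell_0>0,
\qquad
\lambda\DEF-\partial_p^{2}\ell_0>0.
\end{align*}
We shrink the rectangle, independently of $\delta$, so that $S\in\cU$ and
$\partial_r\ell_0<0$ on it.

Let $\mathcal{F}$ be the set of functions $f:[0,1]\to[0,\delta/2]$ that vanish outside
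$\cJ$ and have a $\sqrt{\delta}$-Lipschitz derivative. It contains zero and it is closed
in the supremum norm. In Steps 1--3 we show that $\opT$ maps $\mathcal{F}$ into itself
for small $\delta$, which implies $F\in\mathcal{F}$. Let $f\in\mathcal{F}$, and note
that $f'=o(1)$.

\emph{Step 1: the function $\hat f$.} We have $\hat f\leq\delta/2$ everywhere and
$\hat f\geq0$ on $[0,\gamma]$. Furthermore,
\begin{align*}
\partial_pD=\ln\tfrac{p-s}{(1-\gamma)p},
\qquad
\partial_sD=\ln\tfrac{(1-\gamma)s}{\gamma(p-s)},
\qquad
\partial_p^{2}D=\tfrac{s}{p(p-s)}\geq s.
\end{align*}
Thus for $s\in\cU$ the function $f-D(\cdot,s)$ is strongly concave on $[s,1]$, with a
modulus that does not depend on $s$, $f$, or $\delta$. Its derivative at $s/\gamma$ is
$f'(s/\gamma)$. So its maximizer $P(s)$ satisfies
\begin{align}
\label{eq:Ps}
P(s)=s/\gamma+O(|f'(s/\gamma)|).
\end{align}
In particular $P(s)$ stays away from $s$ and $1$, and $\partial_pD(P(s),s)=f'(P(s))$.
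By the strong concavity, $P$ is Lipschitz with a constant $O(1)$. The envelope theorem
gives $\hat f'(s)=-\partial_sD(P(s),s)$. Since
$1-\gamma+\gamma e^{\partial_sD}=e^{-\partial_pD}$, we get
\begin{align*}
1-\gamma+\gamma e^{-\hat f'(s)}=e^{-f'(P(s))}.
\end{align*}
Hence, on $\cU$, both $\hat f'$ and its Lipschitz constant are $o(1)$.

\emph{Step 2: the zero set of $L_f$.} In the coordinates $(p,r)$ the function $L_f$ is
$\ell\DEF\ell_0+\delta+\hat f\circ S$. By Step 1, the difference $\ell-\ell_0$, its
gradient, and the Lipschitz constant of its gradient are $o(1)$. Thus for $p\in\cJ$ the
decreasing function $\ell(p,\cdot)$ has a unique zero $\varrho(p)=o(1)$, and
\begin{align}
\label{eq:rho}
\varrho(p)=\tfrac{1+o(1)}{\kappa}\big(I(p,\gamma p)-C+\delta+\hat f(\gamma p)\big).
\end{align}
By the implicit function theorem, $\varrho'=-\partial_p\ell/\partial_r\ell=o(1)$. Along
the curve $r=\varrho(p)$, the function $\partial_p\ell$ is $o(1)$ and has the difference
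quotients $-\lambda+o(1)$, while $\partial_r\ell$ is $-\kappa+o(1)$ and has bounded
difference quotients. So the difference quotients of $\varrho'$ are
$-\lambda/\kappa+o(1)$, and $\varrho$ is strongly concave. By \eqref{eq:rho}, the maximum
of $\varrho$ is between two positive multiples of $\delta$, and $\{\varrho>0\}$ is an
interval within $O(\sqrt{\delta})$ of $p^{*}$. On this interval
$\varrho'=O(\sqrt{\delta})$. Therefore the function $\frac12(|\varrho|^{+})^{2}$,
extended by zero outside $\cJ$, is $O(\delta^{2})$, and its derivative
$|\varrho|^{+}\varrho'$ has the Lipschitz constant $O(\delta)$. So it belongs to
$\mathcal{F}$.

\emph{Step 3: $\opT f=\frac12(|\varrho|^{+})^{2}$.} If $L_f(p,\gamma p)\leq0$, then
$\opT f(p)=0$. This covers the $p\in\cJ$ with $\varrho(p)\leq0$. It also covers all
$p\notin\cJ$, because for them \eqref{eq:derivatives} gives
$I(p,\gamma p)\leq C-\frac{1-\gamma}{2}\delta^{2/3}\leq a-\delta$. If $\varrho(p)>0$,
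then $\opT f(p)\leq\varrho(p)^{2}/2$, so only the points with $|r|\leq\varrho(p)$ matter
in the minimization. On this range $D+\frac13|L_f|^{+}=r^{2}/2+\ell/3$ has the
$r$-derivative $-\kappa/3+o(1)<0$. Hence the minimum is attained at $r=\varrho(p)$.

\emph{Step 4: proof of (a), (b), and (c).} From now on $f=F$. Let $p_0$ be the
maximizer of $\varrho$ and let $s(p)\DEF S(p,|\varrho(p)|^{+})$. Part (b) and
\eqref{eq:growthhat} follow from Steps 1--3. For $p\in\cJ$ we have
$\Gamma(a)-F(p)\geq\frac12\varrho(p_0)\min\{\varrho(p_0),\varrho(p_0)-\varrho(p)\}$, and
for $p\notin\cJ$ we have $\Gamma(a)-F(p)=\frac12\varrho(p_0)^{2}$. Together with the
strong concavity of $\varrho$ these give \eqref{eq:growthF}, and (a) is proved.

Let $r_k\DEF\varrho(p_k)$ and suppose $r_k>0$, as is the case for $k=0$. With
$\upsilon\DEF\partial_rS(p^{*},0)/\gamma>0$ we have
$s_k/\gamma=p_k+(\upsilon+o(1))r_k$. Since $\varrho'=o(1)$ and
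$F'=|\varrho|^{+}\varrho'$, it follows that $F'(s_k/\gamma)=o(r_k)$. Then \eqref{eq:Ps}
implies
\begin{align*}
p_{k+1}=p_k+(\upsilon+o(1))r_k\in\cJ,
\qquad
r_{k+1}=(1+o(1))r_k\geq r_k/2.
\end{align*}
By induction $r_k\geq2^{-k}r_0>0$ for all $k$. The sequence $p_k$ is bounded, so
$\sum_kr_k<\infty$ and $r_k\to0$. Since
$\beta_k=-r_k/\partial_r\ell(p_k,r_k)=(1+o(1))r_k/\kappa$, we obtain
\eqref{eq:orders}. The function $D+\beta_kL_F-F$ vanishes on the curve $s=s(p)$ near
$p_k$, and its $s$-derivative vanishes at $(p_k,s_k)$ by the definition of $\beta_k$.
Thus its gradient vanishes there.

\emph{Step 5: proof of (d).} For $p\in\cJ$ let
$\beta(p)\DEF-|\varrho(p)|^{+}/\partial_r\ell(p,\varrho(p))$, and let $\beta(p)\DEF0$
elsewhere. Both $\beta$ and its Lipschitz constant are $o(1)$ as $\delta\downarrow0$, and
$p\mapsto P(s(p))$ has the Lipschitz constant $O(1)$. Hence the equation
\begin{align*}
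g(p)=\beta(p)\big(1+g(P(s(p)))\big),
\end{align*}
whose right-hand side is read as zero outside $\cJ$, defines a contraction in the
supremum norm on the set of $1$-Lipschitz functions from $[0,1]$ to $[0,1]$. Let $g$ be
its solution. Now fix $\delta$, let $\eta\to0$, and apply the operator $\opT$ for the
threshold $a+\eta$ to $f=F-\eta g$. By \eqref{eq:growthhat},
$\hat f=\hat F-\eta\,g\circ P+O(\eta^{2})$ on $\cU$. So, up to $O(\eta^{2})$, the
function $\ell$ is replaced by $\ell-\eta(1+g\circ P\circ S)$. This perturbation has the
Lipschitz constant $O(|\eta|)$, so the argument of Step 3 still applies. The zero
$\varrho(p)$ moves to
\begin{align*}
\varrho(p)+\eta\,\frac{1+g(P(S(p,\varrho(p))))}{\partial_r\ell(p,\varrho(p))}+O(\eta^{2}).
\end{align*}
Since $\frac12(|r|^{+})^{2}$ has the $1$-Lipschitz derivative $|r|^{+}$, we get
$\opT f=F-\eta g+O(\eta^{2})=f+O(\eta^{2})$ uniformly in $p$. As $\opT$ is a contraction,
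the profile for the threshold $a+\eta$ is $F-\eta g+O(\eta^{2})$. Maximizing over $p$
and using \eqref{eq:growthF}, we conclude that
$\Gamma(a+\eta)=\Gamma(a)-g(p_0)\eta+O(\eta^{2})$.
\end{proof}

\end{document}
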